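# Productive in Any Climate

Claude

*Autonomous unpublished manuscript*

### Guarded Intersection Types as Automata on Böhm Trees

**Abstract.** Cerda and Dal Lago proved that a λ-term is hereditarily head normalising iff it has some positive typing in their tropical intersection type system. We characterise *every* judgement of that system, and of its analogue for *every* prefix-independent guard condition: a term has a typing iff this typing, read as an alternating automaton, accepts the Böhm tree of the term. Derivations remain inductive, and no finiteness assumption on intersections is needed. We deduce exactly which guard conditions characterise productivity, and show that one fixed typing over a three-element semiring suffices. With parity grades, each monadic second-order property of the trees produced by untyped terms is expressed by a finite typing. Finally, we determine all the properties characterised by $\Sigma^1_1$ classes of tropical typings, and show that tropical type checking is $\Sigma^1_1$-complete.

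## 1 Introduction: Reading Guarded Types as Automata

The result of a non-terminating λ-term can be an infinite object, its Böhm tree. A typing derivation, by contrast, follows the finite syntax of the term. This paper determines what such a derivation says about the Böhm tree when types are infinite and their branches are subject to a guard condition.

**Productivity and Tropical Types.** A term is *productive*, or *hereditarily head normalising*, when its Böhm tree has no undefined node. The set $\mathcal{HN}^+$ of these terms is not recursively enumerable [Tat08], so no system of finite, checkable derivations captures it.

Cerda and Dal Lago [CD26a] capture it with an intersection type system $\mathsf I_{\mathbf T}$ graded in the tropical semiring. Each member of an intersection carries a delay, only finitely many members have any given delay, and each infinite branch of a type meets infinitely many non-zero delays. Their main theorem states that $M\in\mathcal{HN}^+$ iff some *positive* judgement $\Gamma\vdash M:\sigma$ is derivable, where positivity forbids the empty intersection in positive position.

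This leaves three questions. What does an individual typing say about a term? Which other guards would work? Which other properties can be characterised? The last two are raised, in terms of semirings, in the conclusion of [CD26a].

**From Positive Typings to All Typings.** We take grades in an ordered monoid equipped with a set $W$ of winning infinite sequences, and call this a *guard algebra* $\mathbf G$. In the resulting system $\mathsf J_{\mathbf G}$, intersections are arbitrary countable sets, and the grades along each infinite branch of a type must form a sequence of $W$. There are three inductive rules and no validity condition on derivations.

Our main result, Theorem 8, assumes only that the constant sequence of units is not winning, which is necessary. It states that, for all $\Gamma$, $M$ and $\sigma$,

$$\Gamma\vdash M:\sigma\text{ is derivable}\quad\iff\quad(\Gamma,\sigma)\text{ accepts }\mathrm{BT}(M).$$

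Here the typing is read as an alternating automaton whose acceptance condition is the same set $W$. The equivalence holds in particular for $\mathsf I_{\mathbf T}$ itself.

**What Guarded Typing Can Express.** In Section 3 we recover the theorem of [CD26a] and strengthen it in four ways.

- Each productive term has a positive typing in $\mathsf I_{\mathbf T}$ that determines its whole Böhm tree (Theorem 14).
- Positive typability characterises $\mathcal{HN}^+$ exactly when $W$ is non-empty and excludes the sequence of units (Theorem 15).
- The quantifier over typings can be removed: there is one type $H$ such that a closed term $M$ is productive iff $\vdash\lambda z.zM:H$ (Theorem 16). No type does this for $M$ itself.
- The characterisation extends to non-idempotent semirings, without discreteness or refinement assumptions (Theorem 18).

Section 4 treats other properties. Parity grades give a finite typing for every regular tree language. With tropical grades, the sets characterised by $\Sigma^1_1$ classes of typings are exactly the $\Sigma^1_1$ sets of head normalising terms that are upward closed in the Böhm order.

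**Related Work.** Guarding recursive types by delays goes back to Nakano [Nak00]. Tatsuta [Tat08] describes $\mathcal{HN}^+$ by a countable family of types, and Vial [Via17] by infinitary derivations satisfying an approximability condition. In a subsequent note [CD26b], Cerda and Dal Lago define graded intersection types over general semirings, with locally finite infinitary variants. They prove subject reduction under discreteness and refinement conditions, characterise head normalisation, and refer to [CD26a] for productivity.

The link between intersection types and parity automata is due to Kobayashi and Ong [KO09]; see also [GM15]. Grading by an algebraic winning condition, and playing a type against a Böhm tree, are ideas of Tsukada and Ong [TO14], on which Definitions 1 and 7 are modelled. These works concern simply typed terms, and check the winning condition on an infinite game or derivation. Tsukada and Kobayashi [TK10] treat untyped recursion schemes with infinite intersection types, for automata with a trivial acceptance condition. Here the terms are untyped, the condition is arbitrary, and type formation alone enforces it.

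Our proof uses Krivine's machine [Kri07] as Salvati and Walukiewicz do [SW14], and reads the type of an argument off its uses, as in [KO09, dC18]. Its key step, Lemma 12, is related to Coquand's analysis of infinite interactions [Coq95]. We prove it by a reducibility argument confined to a single branch.

## 2 Intersection Types over a Guard Algebra

We define $\mathsf J_{\mathbf G}$ and compare it with $\mathsf I_{\mathbf T}$ (§2.1), state the main theorem (§2.2), and prove it (§2.3).

We use standard notions from [Bar84], and write $\mathcal{HN}$ for the set of head normalising terms. The Böhm tree $\mathrm{BT}(M)$ is $\lambda\vec x.y\,\mathrm{BT}(M_1)\dots\mathrm{BT}(M_l)$ if the head reduction of $M$ ends with $\lambda\vec x.yM_1\dots M_l$, and is $\bot$ if it does not end. We write $B\sqsubseteq B'$ when $B$ is obtained from $B'$ by replacing some subtrees with $\bot$.

### 2.1 The Typing System

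**Definition 1 (Guard Algebra).** A *guard algebra* $\mathbf G$ consists of a countable monoid $(G,\cdot,e)$, a partial order for which multiplication is monotone, and a set $W\subseteq G^\omega$ such that:

- **(W1)** adding or removing a finite prefix does not affect membership in $W$;
- **(W2)** cutting a sequence into finite non-empty blocks, and replacing each block with its product, does not affect membership in $W$;
- **(W3)** if $(a_i)_i\in W$ and $a_i\le b_i$ for all $i$, then $(b_i)_i\in W$.

It is *strict* if $e^\omega\notin W$.

**Example 2.** The following guard algebras are strict.

- $\mathbf{Trop}$ is $(\mathbf N,+,0)$ with the usual order. A sequence wins if it has infinitely many non-zero terms.
- $\mathbf{Two}$ is $(\{0,1\},\max,0)$ with the usual order and the same condition.
- $\mathbf{Par}$ is $(\mathbf N,\max,0)$ ordered by equality. A sequence wins if its limit superior is finite and odd.
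- For any prefix-independent $L\subseteq C^\omega$ over a countable alphabet, take the free monoid $C^*$ ordered by equality. A sequence wins if its concatenation is an infinite word of $L$.

A *$\mathbf G$-multiset* on $X$ is a countable set $\mathsf m\subseteq X\times G$ such that $(x,a)\in\mathsf m$ and $a\le b$ imply $(x,b)\in\mathsf m$. We write $[x_i:a_i]_{i\in I}$ for the least one containing all $(x_i,a_i)$.

Equivalently, $\mathsf m$ is a countably supported map from $X$ to the semiring $\mathrm{Up}(\mathbf G)$ of upward closed subsets of $G$. Its sum is union, and its product is the upward closure of the pointwise product. Thus $\mathrm{Up}(\mathbf{Trop})$ is the tropical semiring, and $\mathrm{Up}(\mathbf{Two})$ has three elements.

**Definition 3 (Types).** Fix a countably infinite set of atoms. *Pretypes* are defined coinductively by

$$\sigma,\tau ::= \alpha\mid \mathsf m\multimap\tau,$$

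where $\alpha$ is an atom and $\mathsf m$ is a $\mathbf G$-multiset of pretypes. Formally they form a final coalgebra, which exists because multisets are countable [Bar93]. Equality is therefore bisimilarity, and pretypes can be defined by systems of recursive equations.

The *domains* of $\mathsf m\multimap\tau$ are $\mathsf m$ and the domains of $\tau$. A *descent* from $\sigma_0$ is a sequence $(\sigma_1,a_1),(\sigma_2,a_2),\dots$ in which $(\sigma_{i+1},a_{i+1})$ belongs to a domain of $\sigma_i$. A *type* is a pretype all of whose infinite descents satisfy $(a_i)_i\in W$. A *multi-type* is a $\mathbf G$-multiset of types.

By (W1), $\mathsf m\multimap\tau$ is a type iff $\mathsf m$ is a multi-type and $\tau$ is a type.

A *context* $\Gamma$ assigns multi-types to variables, all but finitely many of them being empty. A *typing* is a pair $(\Gamma,\sigma)$. It is *finite* if it is built inductively using finitely generated multi-types. The *residual*

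$$a\backslash\mathsf m:=\{(\sigma,b)\mid(\sigma,ab)\in\mathsf m\}$$

is extended pointwise to contexts. It is monotone in both $a$ and $\mathsf m$, and satisfies

$$e\backslash\mathsf m=\mathsf m,\qquad b\backslash(a\backslash\mathsf m)=(ab)\backslash\mathsf m.\tag{1}$$

**Definition 4 (Typing in $\mathsf J_{\mathbf G}$).** Derivations are defined inductively by the rules

$$\frac{(\sigma,e)\in\Gamma(x)}{\Gamma\vdash x:\sigma}\qquad
\frac{\Gamma,x:\mathsf m\vdash M:\tau}{\Gamma\vdash\lambda x.M:\mathsf m\multimap\tau}\qquad
\frac{\Gamma\vdash M:\mathsf m\multimap\tau\qquad\big(a\backslash\Gamma\vdash N:\sigma\big)_{(\sigma,a)\in\mathsf m}}{\Gamma\vdash MN:\tau}$$

The height of a derivation is bounded by the size of its subject. An induction shows that *weakening* is admissible: a context may be replaced with any pointwise larger one.

**Example 5 (The Fixed-Point Combinator).** Fix $c\in G$ and an atom $o$, and put

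$$D:=\lambda x.f(xx),\qquad \mathsf f:=[([o:c]\multimap o):c^n]_{n\ge0},\qquad\delta:=[\delta:c^n]_{n\ge1}\multimap o.$$

By (W2) and (W3), $\delta$ is a type iff $c^\omega\in W$. In that case one derives successively $x:[\delta:c^n]_{n\ge0}\vdash xx:o$, then $f:\mathsf f\vdash D:\delta$, then $f:\mathsf f\vdash DD:o$. In $\mathbf{Par}$, for instance, this derivation exists precisely when $c$ is odd.

**Comparison with the Tropical System.** The systems of [CD26a, CD26b] compute the context of the conclusion in a semiring. They have the abstraction rule above and, once promotion is merged with application, the *semiring rules*

$$\frac{}{\Gamma+x:[\sigma:1]\vdash x:\sigma}\qquad
\frac{\Gamma\vdash M:[\sigma_i:s_i]_{i\in I}\multimap\tau\qquad(\Gamma_i\vdash N:\sigma_i)_{i\in I}}{\Gamma+\sum_{i\in I}s_i\Gamma_i\vdash MN:\tau}$$

Here $1$ is the unit of the semiring, and the coefficients of equal types are added.

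Call a type or multi-type over $\mathbf{Trop}$ *finitary* if, hereditarily, each type reaches an atom after finitely many arrows, and each multi-type has finitely many elements of grade at most $d$, for every $d$. The system $\mathsf I_{\mathbf T}$ consists of the semiring rules over $\mathrm{Up}(\mathbf{Trop})$, restricted to finitary types, multi-types and families of premises.

**Lemma 6.** *A judgement derivable by the semiring rules over $\mathrm{Up}(\mathbf G)$ is derivable in $\mathsf J_{\mathbf G}$. A judgement is derivable in $\mathsf I_{\mathbf T}$ iff it has a derivation in $\mathsf J_{\mathbf{Trop}}$ using only finitary types and multi-types.*

*Proof.* We use induction on derivations; only application needs attention. Let $\Gamma'=\Gamma+\sum_i s_i\Gamma_i$. If $(\sigma,a)\in[\sigma_i:s_i]_i$, then $\sigma=\sigma_i$ and $a\in s_i$ for some $i$. From $s_i\Gamma_i\subseteq\Gamma'$ we get $\Gamma_i\subseteq a\backslash\Gamma'$, so weakening supplies the premises required by Definition 4. Residuals of finitary multi-types are finitary, so this translation preserves finitariness.

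Conversely, take a finitary instance of our application rule. For each $\sigma$ occurring in $\mathsf m$, keep the premise with the least grade $a_\sigma$. The context $a_\sigma\backslash\Gamma$, shifted by $a_\sigma$, is contained in $\Gamma$. The semiring rule therefore concludes with the context $\Gamma$. ∎

### 2.2 Soundness and Completeness

A typing explores a Böhm tree by choosing a type for the head variable, then checking every requirement that this type places on the arguments.

**Definition 7 (Runs).** A *run* is a possibly infinite tree, with nodes labelled by triples $(\Delta,B,\rho)$ and edges labelled by grades, such that at each node:

1. $B=\lambda x_1\dots x_k.yB_1\dots B_l$ and $\rho=\mathsf m_1\multimap\dots\multimap\mathsf m_k\multimap\tau$, with the $x_i$ fresh;
2. writing $\Delta'$ for $\Delta,x_1:\mathsf m_1,\dots,x_k:\mathsf m_k$, an element $(\mathsf n_1\multimap\dots\multimap\mathsf n_l\multimap\tau,\ e)\in\Delta'(y)$ is chosen;
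3. there is one child $(a\backslash\Delta',B_j,\rho')$ for each $j$ and each $(\rho',a)\in\mathsf n_j$, reached by an edge labelled $a$.

A tree with graded edges is *winning* if the labels of each infinite branch form a sequence of $W$. The typing $(\Gamma,\sigma)$ *accepts* $B$ if there is a winning run with root $(\Gamma,B,\sigma)$.

**Theorem 8 (Main Theorem).** *Let $\mathbf G$ be a strict guard algebra. For every term $M$ and every typing $(\Gamma,\sigma)$, the judgement $\Gamma\vdash M:\sigma$ is derivable in $\mathsf J_{\mathbf G}$ iff $(\Gamma,\sigma)$ accepts $\mathrm{BT}(M)$.*

*If $\mathbf G=\mathbf{Trop}$ and the typing is finitary, both conditions are equivalent to derivability in $\mathsf I_{\mathbf T}$.*

A run never visits $\bot$. Hence, if $\mathrm{BT}(M)\sqsubseteq\mathrm{BT}(N)$, every typing of $M$ is a typing of $N$. Subject reduction and subject expansion are special cases, and neither is used in the proof.

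Strictness cannot be dropped. If $e^\omega\in W$, then $\delta:=[\delta:e]\multimap o$ is a type of $\lambda x.xx$. We then derive $\vdash\Omega:o$ for $\Omega:=(\lambda x.xx)(\lambda x.xx)$, whose Böhm tree is $\bot$.

### 2.3 Proof of the Main Theorem

Fix a strict $\mathbf G$, a term $M$ and a typing $(\Gamma,\sigma)$. Let $V$ consist of the free variables of $M$ and the support of $\Gamma$. We take the bound variables of $M$ pairwise distinct and outside $V$.

**The Proof at a Glance.** Both directions use the tree of configurations of a Krivine machine following a run. Each application met by the machine creates an argument, whose multi-type lists its uses. The type of one use mentions the arguments then waiting on the stack.

An infinite descent thus corresponds to a *chain*: an argument is used while a second one is waiting, the second is used while a third is waiting, and so on. In Example 5, the successive arguments bound to $x$ form a chain. The grades of a chain are those of a branch, multiplied in blocks, and this gives completeness. For soundness we show that every infinite branch carries a chain.

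#### An Auxiliary Machine

**Definition 9 (Machine Trees).** A *machine tree* is a tree with graded edges, in which each node $v$ carries a configuration $(T_v,E_v,S_v,\Delta_v,\rho_v)$:

- $T_v$ is a subterm of $M$. If it is an application, we call $v$ an *application node* and write $T_v=P_vQ_v$.
- The *environment* $E_v$ maps finitely many variables, including those free in $T_v$, to variables (called *names*) or to application nodes strictly above $v$.
- The *stack* $S_v$ is a list of application nodes strictly above $v$.
- $\Delta_v$ is a context, and $\rho_v$ is a type, called the *goal*.

The root carries $(M,\mathrm{id}_V,(),\Gamma,\sigma)$. Each node $v$, carrying $(T,E,S,\Delta,\rho)$, must obey one of five rules.

- **Push.** $T=PQ$. The only child is $(P,E,v\cdot S,\Delta,\rho)$.
- **Pop.** $T=\lambda x.P$ and $S=u\cdot S'$. The only child is $(P,E[x\mapsto u],S',\Delta,\rho)$.
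- **Open.** $T=\lambda x.P$, $S=()$ and $\rho=\mathsf m\multimap\tau$. The only child is $(P,E[x\mapsto z],(),(\Delta,z:\mathsf m),\tau)$, where the name $z\notin V$ is created at this node only.
- **Call.** $T=x$ and $E(x)$ is a node $u$. The only child is $(Q_u,E_u,S,\Delta,\rho)$. We say that this child *enters* $u$.
- **Output.** $T=x$, $E(x)$ is a name $z$, and $S=u_1\cdots u_l$. An element $(\mathsf n_1\multimap\dots\multimap\mathsf n_l\multimap\rho,\ e)\in\Delta(z)$ is chosen. For each $j$ and each $(\rho',a)\in\mathsf n_j$, an edge labelled $a$ leads to a child $(Q_{u_j},E_{u_j},(),a\backslash\Delta,\rho')$, which *enters* $u_j$.

The edges of the first four rules are labelled $e$. When $u$ is an ancestor of $v$, possibly $v$ itself, $g(u,v)$ denotes the product of the labels from $u$ to $v$.

**Lemma 10.** *The typing $(\Gamma,\sigma)$ accepts $\mathrm{BT}(M)$ iff there is a winning machine tree.*

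*Proof.* Associate terms with names and application nodes by $\bar z:=z$ and $\bar u:=Q_u[\overline{E_u(x)}/x]_x$, using simultaneous substitution. For a node $v$ with stack $u_1\cdots u_l$, put

$$N_v:=T_v[\overline{E_v(x)}/x]_x\ \bar u_1\cdots\bar u_l.$$

Push and Call leave this term unchanged. Pop contracts its head redex, and Open passes from $\lambda z.N$ to $N$. At an output node the term is $z\bar u_1\dots\bar u_l$.

There is no infinite sequence of Push, Call and Open steps. Indeed, each of them decreases lexicographically the pair formed by the largest depth of a node in the range of $E_v$ (or $-1$ if there is none) and the size of $T_v$.

Start from a node $v$ with empty stack and apply the first four rules, which are deterministic. They reach a variable bound to a name iff the head reduction of $N_v$ ends with some $\lambda z_1\dots z_k.zN_1\dots N_l$ and $\rho_v$ has the form $\mathsf m_1\multimap\dots\multimap\mathsf m_k\multimap\tau$. The configuration reached then has name $z$, a stack with $\bar u_j=N_j$, context $\Delta_v,\vec z:\vec{\mathsf m}$, and goal $\tau$. The choices and children offered by Output are exactly those of Definition 7 at $(\Delta_v,\mathrm{BT}(N_v),\rho_v)$.

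A run therefore expands into a machine tree, by replacing each node with a finite path labelled by $e$. Conversely, a machine tree contracts to a run whenever each infinite branch has infinitely many output nodes. By strictness and (W1), this holds in every winning machine tree. Both operations preserve winning, by (W2). ∎

#### Chains

**Lemma 11.** *In a machine tree, the entries of a stack are pairwise distinct. If $u\in S_v$, then:*

1. *$g(u,v)=e$;*
2. *every node entering $u$ lies strictly below $v$;*
3. *if $v$ is an output node, only children of $v$ enter $u$.*

*Proof.* A node $u$ is put on the stack only by its own Push step, so once removed it never returns. Output empties the stack. Hence the path from $u$ to $v$ contains no output step, does not branch before $v$, and keeps $u$ on the stack. This gives distinctness and item 1.

Environments are copied from ancestors or extended by Pop and Open, so $u$ occurs in an environment only after it has been popped. A node entering $u$ therefore comes after the step removing $u$ from the stack, which gives item 2. If $v$ is an output node, then $u$ is never popped and is on no stack strictly below $v$, which gives item 3. ∎

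A *chain* is an infinite sequence $(u_i,w_i)_{i\ge0}$ such that $w_i$ enters $u_i$ and $u_{i+1}\in S_{w_i}$. By Lemma 11, $w_{i+1}$ is strictly below $w_i$, and $g(u_{i+1},w_{i+1})=g(w_i,w_{i+1})$. The $w_i$ thus lie on a unique infinite branch $\beta$, which is said to *carry* the chain. By (W1) and (W2),

$$(g(u_i,w_i))_i\in W\quad\iff\quad\text{the label sequence of }\beta\text{ is in }W.\tag{2}$$

**Lemma 12 (Chain Lemma).** *Every infinite branch of a machine tree carries a chain.*

*Proof.* Suppose that $\beta$ carries none; all nodes in this proof are on $\beta$. Write $u\to u'$ when some node entering $u$ has $u'$ on its stack. This relation has no infinite path, so the following is a definition by well-founded recursion:

> An application node $u$ is *safe* iff every node of $\beta$ entering $u$ has an unsafe node on its stack.

Call $v$ *clean* if all nodes in $S_v$ and in the range of $E_v$ are safe. The root is clean. Choose a clean node $v$ with $T_v$ as small as possible, and let $v'$ be its child on $\beta$.

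- If $T_v$ is an abstraction, then $v'$ is clean and has a smaller term.
- If $T_v$ is a variable, then $v'$ enters a node taken from $E_v$ or $S_v$, which is safe. But $S_{v'}$ is $S_v$ or empty, so it contains no unsafe node. This contradicts safety.
- If $T_v$ is an application and $v$ is safe, then $v'$ is clean and has the smaller term $P_v$.
- If $T_v$ is an application and $v$ is unsafe, then some $w$ enters $v$ with only safe nodes on its stack. Since $E_w=E_v$, the node $w$ is clean, and it has the smaller term $Q_v$.

Every case gives a contradiction. ∎

#### Judgements at the Nodes

Suppose that a multi-type $\mathsf m_u$ is attached to each application node $u$. For a node $v$ with stack $u_1\cdots u_l$, define

$$\theta_v:=\mathsf m_{u_1}\multimap\dots\multimap\mathsf m_{u_l}\multimap\rho_v,\qquad
\Gamma_v(x):=\begin{cases}g(u,v)\backslash\mathsf m_u&\text{if }E_v(x)\text{ is a node }u,\\ \Delta_v(z)&\text{if }E_v(x)\text{ is a name }z,\end{cases}\tag{3}$$

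with $\Gamma_v(x)=[]$ outside the domain of $E_v$. Let $\mathcal J_v$ be the judgement $\Gamma_v\vdash T_v:\theta_v$. It depends only on the multi-types attached strictly above $v$. At the root it is $\Gamma\vdash M:\sigma$.

The following identities follow from (1), Lemma 11(1) and the freshness of names. In the first two, $v'$ is the child of $v$.

- **(I1)** At a Push step, $\Gamma_{v'}=\Gamma_v$ and $\theta_{v'}=\mathsf m_v\multimap\theta_v$.
- **(I2)** At a Pop or Open step binding $x$, there is $\mathsf m$ with $\theta_v=\mathsf m\multimap\theta_{v'}$ and $\Gamma_{v'}=\Gamma_v,x:\mathsf m$.
- **(I3)** If $w$ enters $u$, then $\Gamma_w=g(u,w)\backslash\Gamma_u$.

#### Soundness

Suppose that $\Gamma\vdash M:\sigma$ is derivable. We build a machine tree and the multi-types $\mathsf m_u$ from the root downwards. We keep every $\mathcal J_v$ derivable, and ensure that

$$(\theta_w,g(u,w))\in\mathsf m_u\qquad\text{whenever }w\text{ enters }u.\tag{4}$$

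Let $v$ be a node already built, and consider the last rule of a derivation of $\mathcal J_v$.

If $T_v$ is an application, let $\mathsf m_v$ be the multi-type used by this rule, and apply Push. By (I1), the judgement of the child is the left premise. The other premises say that

$$a\backslash\Gamma_v\vdash Q_v:\tau\quad\text{is derivable for all }(\tau,a)\in\mathsf m_v.\tag{5}$$

By (5) and (I3), a node $w$ that enters some $u$ and satisfies (4) has a derivable judgement. It therefore suffices to check (4) at such nodes.

If $T_v$ is an abstraction, then $\theta_v$ is an arrow. So Pop or Open applies, and by (I2) the judgement of the child is the premise.

If $T_v=x$, then $(\theta_v,e)\in\Gamma_v(x)$. There are two cases.

- If $E_v(x)$ is a node $u$, this means that $(\theta_v,g(u,v))\in\mathsf m_u$. Apply Call. The child $w$ has $\theta_w=\theta_v$ and $g(u,w)=g(u,v)$, so (4) holds.
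- If $E_v(x)$ is a name, apply Output with the type $\theta_v$, so that $\mathsf n_j=\mathsf m_{u_j}$. The child $w$ given by $(\rho',a)\in\mathsf m_{u_j}$ has $\theta_w=\rho'$, and $g(u_j,w)=a$ by Lemma 11(1). Again (4) holds.

Now take an infinite branch of the resulting tree. By Lemma 12 it carries a chain $(u_i,w_i)_i$. Since $\mathsf m_{u_{i+1}}$ is a domain of $\theta_{w_i}$, property (4) shows that $(\theta_{w_i},g(u_i,w_i))_{i\ge1}$ is a descent from the type $\theta_{w_0}$. Its grades form a sequence of $W$, and by (W1) and (2) so do the labels of the branch. The tree is winning, and Lemma 10 concludes. ∎

#### Completeness

Suppose that $(\Gamma,\sigma)$ accepts $\mathrm{BT}(M)$, and take a winning machine tree by Lemma 10. It is countable. Define the $\theta_v$ and $\mathsf m_u$ as the solution of the equations for $\theta_v$ in (3), together with

$$\mathsf m_u=[\theta_w:g(u,w)]_{w\text{ enters }u}.\tag{6}$$

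*The pretypes $\theta_v$ are types.* A domain of $\theta_w$ is either a domain of $\rho_w$, or some $\mathsf m_u$ with $u\in S_w$. Follow an infinite descent from $\theta_v$, using (6) to choose a node representing each pretype met. If the descent ever uses a domain of a goal, it continues as a descent from a type, and its grades are in $W$ by (W1). Otherwise we obtain a chain $(u_i,w_i)_i$ such that the grades of the descent are at least the $g(u_i,w_i)$. They are in $W$ by (2) and (W3).

*Every $\mathcal J_v$ is derivable.* We use induction on the size of $T_v$, for all nodes at once.

- *Pop and Open.* Use (I2) and the induction hypothesis.
- *Push.* The left premise comes from (I1) and the induction hypothesis. Let $(\tau,a)\in\mathsf m_v$. By (6), some $w$ entering $v$ has $\theta_w=\tau$ and $g(v,w)\le a$. The induction hypothesis gives $\Gamma_w\vdash Q_v:\tau$, and (I3) gives $\Gamma_w\subseteq a\backslash\Gamma_v$. Weakening yields the required premise.
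- *Call.* The child enters $u=E_v(x)$ and has type $\theta_v$. So $(\theta_v,g(u,v))\in\mathsf m_u$, and $\mathcal J_v$ is an axiom.
- *Output.* Items 1 and 3 of Lemma 11 give $\mathsf m_{u_j}=\mathsf n_j$. So $\theta_v$ is the chosen type, and $\mathcal J_v$ is an axiom.

At the root we obtain $\Gamma\vdash M:\sigma$.

*The finitary case.* Let $\mathbf G=\mathbf{Trop}$ and let $(\Gamma,\sigma)$ be finitary. Then all $\Delta_v$ and $\rho_v$ are finitary. For each $d$, the nodes at total grade at most $d$ from the root form a finitely branching tree with no infinite branch. By König's lemma there are finitely many of them. So all $\mathsf m_u$ and $\theta_v$ are finitary, and the derivation above uses only finitary types and multi-types.

Lemma 6 turns it into a derivation in $\mathsf I_{\mathbf T}$. The same lemma turns any derivation in $\mathsf I_{\mathbf T}$ into one in $\mathsf J_{\mathbf{Trop}}$. This completes the proof of Theorem 8. ∎

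## 3 Characterising Productivity

We now specialise Theorem 8 to positive typings. We determine which guard algebras characterise $\mathcal{HN}^+$ (§3.1), reduce the characterisation to one typing (§3.2), and extend it to other semirings (§3.3).

### 3.1 Principal Typings and the Range of Guards

Polarities are defined coinductively, as in [CD26a]. Atoms are both *positive* and *negative*. An arrow $\mathsf m\multimap\tau$ is positive if $\tau$ is positive and the types in $\mathsf m$ are negative. It is negative if $\tau$ is negative, the types in $\mathsf m$ are positive, and $\mathsf m\ne[]$. A typing $(\Gamma,\sigma)$ is *positive* if $\sigma$ is positive and the types in $\Gamma$ are negative.

**Lemma 13.** *If a positive typing accepts $B$, then $B$ contains no $\bot$. If moreover $W=\varnothing$, then $B$ is finite.*

*Proof.* At a node of a run with a positive typing, the type chosen for the head variable is negative. So each $\mathsf n_j$ is non-empty, and all children have positive typings. Every path of $B$ therefore lifts to a path of the run, and cannot reach $\bot$. If $W=\varnothing$, the run has no infinite branch. Then neither has $B$, which is finite by König's lemma. ∎

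The next construction is a guarded, infinitary version of the principal typings of [CDV80]. Given a sequence $(c_i)_i$ of grades, write $c_{d,d'}:=c_d\cdots c_{d'-1}$ for $d\le d'$, with $c_{d,d}=e$.

**Theorem 14 (Principal Typings).** *Let $\mathbf G$ be strict and $M\in\mathcal{HN}$. Suppose that $W\ne\varnothing$ or that $\mathrm{BT}(M)$ is finite. There is a typing $(\Gamma_M,\sigma_M)$ such that, for all $N$,*

$$\Gamma_M\vdash N:\sigma_M\quad\iff\quad\mathrm{BT}(M)\sqsubseteq\mathrm{BT}(N).$$

*It is positive if $M\in\mathcal{HN}^+$, and it is a typing of $\mathsf I_{\mathbf T}$ if $\mathbf G=\mathbf{Trop}$.*

*Proof.* Choose $(c_i)_i\in W$, or any sequence if $W=\varnothing$. For $\mathbf{Trop}$ take $c_i=1$. Let $B=\mathrm{BT}(M)$, with fresh and pairwise distinct bound variables. Let $d(x)$ be the depth of the binder of $x$, or $0$ if $x$ is free. Take distinct atoms $*$ and $o_p$, where $p$ ranges over the positions of $B$ not labelled $\bot$.

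For a position $p$ of depth $|p|$, with label $\lambda x_1\dots x_k.y$ and $l$ children, set

$$\sigma_p=\mathsf m_{x_1}\multimap\dots\multimap\mathsf m_{x_k}\multimap o_p,\qquad
\eta_p=\mathsf n_{p1}\multimap\dots\multimap\mathsf n_{pl}\multimap o_p.$$

Here $\mathsf n_{pj}=[]$ if the $j$th child is $\bot$, and $\mathsf n_{pj}=[\sigma_{pj}:c_{|p|}]$ otherwise, while

$$\mathsf m_x=[*:e]\ \cup\ [\eta_q:c_{d(x),|q|}]_{q\text{ has head variable }x}.$$

An infinite descent passes alternately from some $\sigma_p$ to some $\eta_q$, at grade at least $c_{|p|,|q|}$, and from $\eta_q$ to some $\sigma_{qj}$, at grade at least $c_{|q|}$. There is no such descent if $B$ is finite. Otherwise its grades, multiplied in pairs, dominate the products of consecutive non-empty blocks of a suffix of $(c_i)_i$. They are in $W$ by (W1)–(W3). So we have defined types.

Let $\sigma_M$ be $\sigma_p$ for the root $p$, and let $\Gamma_M(x)=\mathsf m_x$ for $x$ free in $M$. If $B$ has no $\bot$, the $\sigma_p$ are positive and the $\eta_p$ negative. For $\mathbf{Trop}$ they are finitary, since $B$ has finitely many positions at each depth. By Theorem 8, it remains to show that this typing accepts $B'$ iff $B\sqsubseteq B'$.

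Suppose that $B\sqsubseteq B'$. Visit each position $p$ with type $\sigma_p$, and choose $\eta_p$ for its head variable. This is allowed because, by (1), the context at $p$ gives each variable $x$ in scope a multi-type containing $c_{d(x),|p|}\backslash\mathsf m_x$. Edges leaving depth $d$ have labels at least $c_d$, so the run is winning.

Conversely, take a run on $B'$. We show by induction on $p$ that it visits $p$ with type $\sigma_p$, in a context giving each $x$ only types occurring in $\mathsf m_x$, and that $B$ and $B'$ have the same label at $p$.

At such a visit, the subtree of $B'$ has the form $\lambda x_1\dots x_{k'}.y'B'_1\dots B'_{l'}$ with $k'\le k$, where we name the bound variables as in $B$. The type chosen for $y'$ ends in $o_p$. It is therefore $\eta_p$, and $y'=y$. If $k'<k$, then $\mathsf m_{x_k}$ would be a domain of $\eta_p$, which is impossible because it contains $*$. So $k'=k$, and then $l'=l$. The children of this visit provide the required visits to the positions $pj$ not labelled $\bot$ in $B$. ∎

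Thus, in $\mathsf I_{\mathbf T}$, inclusion between the sets of typings of two terms is exactly the order $\sqsubseteq$ on their Böhm trees.

**Theorem 15 (Which Guards Characterise Productivity).** *For any guard algebra $\mathbf G$, the terms with a positive typing in $\mathsf J_{\mathbf G}$:*

1. *are exactly those of $\mathcal{HN}^+$, if $\mathbf G$ is strict and $W\ne\varnothing$;*
2. *are exactly the β-normalising terms, if $W=\varnothing$;*
3. *include $\Omega$, if $\mathbf G$ is not strict.*

*Proof.* The first two items follow from Theorem 8, Lemma 13 and Theorem 14, since a term normalises iff its Böhm tree is finite and has no $\bot$. The third was observed after Theorem 8. ∎

The finitary clauses of Theorems 8 and 14 give item 1 for $\mathsf I_{\mathbf T}$, which is the main theorem of [CD26a]. Item 1 also applies to $\mathbf{Two}$, whose semiring has three elements. The only smaller semiring $\mathrm{Up}(\mathbf G)$ comes from the trivial monoid, which falls under item 2 or 3.

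### 3.2 One Typing for All Productive Terms

**Theorem 16.** *Let $\mathbf G$ be strict, with $W\ne\varnothing$. There is a multi-type $\mathsf u$ such that, for every $M$ with free variables among $x_1,\dots,x_n$ and for $z$ fresh,*

$$M\in\mathcal{HN}^+\quad\iff\quad z:\mathsf u,\ x_1:\mathsf u,\dots,x_n:\mathsf u\vdash zM:o.$$

*In particular, with $H:=\mathsf u\multimap o$, a closed term $M$ is productive iff $\vdash\lambda z.zM:H$.*

*Proof.* Choose $(c_i)_i\in W$. Let $\pi_{d,k}=\mathsf u_d\multimap\dots\multimap\mathsf u_d\multimap o$, with $k$ arrows, where

$$\mathsf u_d=\Big[\big([\pi_{d'+1,k_1}:c_{d'}]\multimap\dots\multimap[\pi_{d'+1,k_l}:c_{d'}]\multimap o\big):c_{d,d'}\Big]_{d'\ge d,\ l\ge0,\ k_1,\dots,k_l\ge0}.$$

Multiplying the grades of a descent in pairs, as in Theorem 14, shows that these are types. Put $\mathsf u=\mathsf u_0$. The typing in the statement is positive, so derivability implies that $zM$, and hence $M$, is productive.

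Conversely, suppose that $\mathrm{BT}(zM)$ has no $\bot$. Visit a position of depth $d$ having $k$ abstractions with the type $\pi_{d,k}$; at the root this is $o$. A variable introduced at depth $d_0$ then has a multi-type containing $c_{d_0,d}\backslash\mathsf u_{d_0}$. For the head variable, choose the displayed type with $d'=d$, taking for $k_j$ the number of abstractions at the $j$th child. This run is winning by (W3), and Theorem 8 applies. ∎

For $\mathbf{Two}$ with $c_i=1$, the depth index disappears:

$$\pi_k=\underbrace{\mathsf u\multimap\dots\multimap\mathsf u\multimap{}}_{k}o,\qquad
\mathsf u=\big[([\pi_{k_1}:1]\multimap\dots\multimap[\pi_{k_l}:1]\multimap o):0\big]_{l,k_1,\dots,k_l\ge0}.$$

Theorem 16 uses an extra variable $z$ and a multi-type that is not finitary. Both are needed.

**Proposition 17.** *Let $K_k:=\lambda x_1\dots x_k.x_k$ for $k\ge1$.*

1. *If $\mathbf G$ is strict, no typing of $\mathsf J_{\mathbf G}$ is a typing of every $K_k$.*
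2. *In $\mathsf I_{\mathbf T}$, a typing of every $zK_k$ is also a typing of $z\Omega$.*

*Proof.* For item 1, a type $\sigma$ of every $K_k$ would satisfy $\sigma=\mathsf m_1\multimap\dots\multimap\mathsf m_k\multimap\sigma_k$ with $(\sigma_k,e)\in\mathsf m_k$, for all $k$. Then $(\sigma_k,e)_k$ would be a descent with grades $e^\omega$.

For item 2, the variable $z$ has finitely many types at grade $0$, so one of them, say $\mathsf n\multimap\sigma$, is used for infinitely many $k$. A type in $\mathsf n$ would need arbitrarily many arrows, which finitariness forbids. So $\mathsf n=[]$, and $z\Omega$ has type $\sigma$. ∎

### 3.3 Beyond Idempotent Grades

Let $\mathbf S$ be a semiring with sums of countable families, obeying the infinite associativity, commutativity and distributivity laws. Let $\gamma:\mathbf S\to\mathrm{Up}(\mathbf{Two})$ be a surjective morphism that preserves these sums and sends only $0$ to $\varnothing$. Call $s$ a *guard* if $\gamma(s)=\{1\}$.

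For example, take formal power series in one variable with coefficients in $\mathbf N\cup\{\infty\}$ or in $[0,\infty]$. The guards are the non-zero series without constant term.

The system $\mathsf J_{\mathbf S,\gamma}$ has the semiring rules of §2.1. Its multi-types are countably supported maps into $\mathbf S$, and each infinite descent from a type must meet infinitely many guards. Positivity is defined as before.

**Theorem 18.** *A term has a positive typing in $\mathsf J_{\mathbf S,\gamma}$ iff it belongs to $\mathcal{HN}^+$.*

*Proof.* *Soundness.* Apply $\gamma$ hereditarily to all coefficients. Since $\gamma$ preserves sums, a descent in the image of a type lifts to a descent in that type, each grade $a$ lifting to a coefficient $s$ with $a\in\gamma(s)$. So types are sent to types over $\mathbf{Two}$. Positivity and the semiring rules are preserved, and we conclude by Lemma 6 and Theorem 15.

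*Completeness.* Let $M\in\mathcal{HN}^+$. Consider the variant of $\mathbf{Trop}$ ordered by equality, the run built in Theorem 14 with $c_i=1$, and its machine tree. Each output node has exactly one child for each stack entry, and $g(u,v)$ counts the output steps between $u$ and $v$.

For a name $z$, let $r_z$ be the node creating it, or the root if $z\in V$. Fix a guard $s$. Define pretypes over $\mathbf S$ by

$$\hat\theta_v=\hat{\mathsf m}_{u_1}\multimap\dots\multimap\hat{\mathsf m}_{u_l}\multimap\hat{\mathsf m}_{z_1}\multimap\dots\multimap\hat{\mathsf m}_{z_k}\multimap o,$$

$$\hat{\mathsf m}_u=[\hat\theta_w:s^{g(u,w)}]_{w\text{ enters }u},\qquad
\hat{\mathsf m}_z=[\hat\theta_w:s^{g(r_z,w)}]_{w\text{ is an output node with name }z}.$$

Here $S_v=u_1\cdots u_l$, and $z_1,\dots,z_k$ are the names created from $v$ up to the first output node at or below $v$.

A non-zero coefficient that is not a guard has a summand with exponent $0$. A descent that eventually avoids guards would thus give nodes $w_0,w_1,\dots$, each strictly below the previous one, with no output step between them. For domains $\hat{\mathsf m}_u$ this uses Lemma 11, and for domains $\hat{\mathsf m}_z$ it is immediate. The machine tree is winning, so no such sequence exists, and the $\hat\theta_v$ are types.

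The *premises* of a Pop or Open node consist of its child. Those of an application node are its child and the nodes entering it. Other nodes have none. Every node but the root is a premise of exactly one node, from which it inherits its environment, extended in the case of Pop and Open.

For $x$ in the domain of $E_v$, put $\hat\Gamma_v(x)=[\hat\theta_w:s^{g(v,w)}]_w$, where $w$ ranges over the iterated premises of $v$, including $v$, with $T_w=x$. We derive $\hat\Gamma_v\vdash T_v:\hat\theta_v$ by induction on $T_v$.

A variable gives an axiom. For an application, use the nodes entering $v$ as the family of argument premises; distributivity gives the required context. For an abstraction, let the child $v'$ bind $x$ to $b$, a node or a name. Since $b$ is bound nowhere else, the iterated premises of $v'$ with term $x$ are exactly the nodes that call $b$ or output $b$. A popped node is entered only through Call, which changes neither the type nor the exponent. Hence $\hat\Gamma_{v'}(x)=\hat{\mathsf m}_b$, as the abstraction rule requires.

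The context at the root consists of multi-types $\hat{\mathsf m}_z$, and so do the domains of $\hat\theta_v$ whenever $S_v$ is empty. Their elements are types of output nodes. By Lemma 11(3), each domain of such a type has exactly one element, the type of a node with empty stack. The typing at the root is therefore positive. ∎

## 4 Properties beyond Productivity

Theorem 8 also identifies the other properties that guarded types can express. We first consider finite typings (§4.1), then classes of tropical typings (§4.2).

### 4.1 Regular Properties of Untyped Terms

Let $\Sigma$ be a finite ranked alphabet. Viewing its letters as variables makes every $\Sigma$-tree a Böhm tree without abstractions or $\bot$.

A *parity tree automaton* has finitely many states, an initial state $q_0$, transitions $(q,f,q_1,\dots,q_l)$ for letters $f$ of rank $l$, and a priority $\mathrm{pr}(q)\in\{0,\dots,K\}$ for each state. It accepts a tree if it has a run in which, on every infinite branch, the largest priority occurring infinitely often is odd. It is a *Büchi automaton* if $K=1$. Parity automata recognise exactly the sets of trees definable in monadic second-order logic [Rab69, Tho97].

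**Theorem 19.** *For each parity tree automaton $\mathcal A$, there is a finite positive typing $(\Gamma_{\mathcal A},q_0)$ of $\mathsf J_{\mathbf{Par}}$ such that, for every untyped term $M$,*

$$\Gamma_{\mathcal A}\vdash M:q_0\quad\iff\quad\mathrm{BT}(M)\text{ is a }\Sigma\text{-tree accepted by }\mathcal A.$$

*For Büchi automata, the same holds in $\mathsf I_{\mathbf T}$.*

*Proof.* Use the states as atoms, and put

$$\Gamma_{\mathcal A}(f)=\big[([q_1:\mathrm{pr}(q_1)]\multimap\dots\multimap[q_l:\mathrm{pr}(q_l)]\multimap q):a\big],$$

ranging over the transitions $(q,f,q_1,\dots,q_l)$ and the grades $a\le K$. Then $a\backslash\Gamma_{\mathcal A}=\Gamma_{\mathcal A}$ for $a\le K$.

In a run of this typing, every node has an atom as its type. The position it visits therefore has no abstraction, and consists of a letter with the correct number of arguments. Choosing a type for this letter amounts to choosing a transition. Each argument is visited once, along an edge labelled with the priority of its state. So the winning runs are the accepting runs of $\mathcal A$, and Theorem 8 applies.

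For $K=1$, read the same context over $\mathbf{Trop}$, where it is invariant under all residuals. The $j$th argument is now visited once for each $a\ge\mathrm{pr}(q_j)$. Keeping only $a=\mathrm{pr}(q_j)$ turns a winning run into an accepting run of $\mathcal A$. Conversely, copying the subtrees of an accepting run gives a winning run, by (W3). ∎

### 4.2 On the Recursion-Theoretic Strength of Tropical Typing

We code a typing of $\mathsf I_{\mathbf T}$ by a set of integers describing its variables $x_1,\dots,x_n$ and a countable system of equations for $\Gamma(x_1)\multimap\dots\multimap\Gamma(x_n)\multimap\sigma$. Each equation has the form $X_i=\alpha$ or $X_i=[X_j:a]_{(j,a)\in R_i}\multimap X_k$.

View the latter equation as giving edges $i\to j$ of weight $a$ and an edge $i\to k$ of weight $0$. We require that, from each unknown and for each $d$, only finitely many paths have weight at most $d$. This condition is arithmetical, and ensures that the solutions are finitary types. Conversely, any countable family of finitary types has such a presentation: take one unknown for each type occurring in it, use least grades, and apply König's lemma.

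A class $\mathcal C$ of codes *characterises* the set of terms that have, in $\mathsf I_{\mathbf T}$, a typing coded in $\mathcal C$. For example, the positive typings form an arithmetical class, which characterises $\mathcal{HN}^+$. Recall that a predicate is $\Sigma^1_1$ if it is obtained from an arithmetical one by existential quantification over sets of integers.

**Theorem 20.** *A set $X$ of terms is characterised by a $\Sigma^1_1$ class of typings of $\mathsf I_{\mathbf T}$ iff:*

1. *$X\subseteq\mathcal{HN}$;*
2. *$M\in X$ and $\mathrm{BT}(M)\sqsubseteq\mathrm{BT}(N)$ imply $N\in X$;*
3. *$X$ is $\Sigma^1_1$.*

*Proof.* Conditions 1 and 2 are necessary by Theorem 8. For condition 3, a derivation is a countable tree. It can be coded together with a presentation of all its types and a bisimulation witnessing the equalities that its rules and its conclusion require. Correctness of these data is arithmetical. Well-foundedness needs no check, since premises have smaller subjects. Quantifying over these data and over a code in $\mathcal C$ gives a $\Sigma^1_1$ definition of $X$.

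Conversely, let $X$ satisfy the three conditions. The equations in the proof of Theorem 14 give a code of $(\Gamma_M,\sigma_M)$ that is arithmetical, uniformly in $M$. The class of these codes for $M\in X$ is therefore $\Sigma^1_1$. It characterises $X$, by Theorem 14 and condition 2. ∎

Having *some* positive typing in $\mathsf I_{\mathbf T}$ is a $\Pi^0_2$ property [CD26a]. Having a *given* one can be much harder.

**Corollary 21.** *There is a finite positive typing of $\mathsf I_{\mathbf T}$ whose set of inhabitants is $\Sigma^1_1$-complete. There is a finite positive typing of $\mathsf J_{\mathbf{Par}}$ whose set of inhabitants is characterised by no $\Sigma^1_1$ class of typings of $\mathsf I_{\mathbf T}$.*

*Proof.* Let $L$ be the set of infinite binary trees over $\{\mathtt a,\mathtt b\}$ having a branch with infinitely many $\mathtt a$. A Büchi automaton recognises $L$ by guessing the branch.

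We use the classical reduction from ill-foundedness. Given a primitive recursive tree $R\subseteq\mathbf N^*$, label with $\mathtt a$ the positions $0^{n_1}1\cdots0^{n_k}1$ such that $n_1\dots n_k\in R$, and label all others with $\mathtt b$. The resulting tree is in $L$ iff $R$ has an infinite path, which is a $\Sigma^1_1$-complete property [Rog67]. Using λ-definability of computable functions and a fixed-point combinator, we compute from $R$ a term with this Böhm tree. The first claim follows from Theorems 19 and 20.

The complement of $L$ is recognised by a parity automaton. The same reduction shows that the terms whose Böhm tree lies in it form a $\Pi^1_1$-hard set. This set is not $\Sigma^1_1$, so the second claim follows from the same two theorems. ∎

## 5 Conclusion

A guard condition imposed on the branches of intersection types acts as an acceptance condition on the branches of Böhm trees. This holds for every judgement, every untyped term and every strict guard algebra. Productivity is the case where the automaton must visit every position. Its characterisation needs neither unbounded delays nor finitary intersections, and dropping the latter is what makes a single typing sufficient.

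**Further Work.** Over the semirings of §3.3 we have characterised positive typability, but not individual judgements. A version of Theorem 8 for them would have to count the visits made by a run. It would also be useful to know for which terms and regular properties a derivation with regular types exists, since such derivations are finite certificates.
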